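\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Weyl terms for Robin counting functions]{Sharp remainders and higher Weyl terms\\ for Robin counting functions on cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of eigenvalues up to $\lambda$ of the Laplacian on a cuboid in $\R^d$ with Robin parameter $\beta\sqrt\lambda$. Baur and Larson proved a two-term expansion whose remainder is uniform for $\beta$ bounded away from zero. We remove this restriction and improve the order of the remainder in every dimension. For $d\geq5$ we reach the optimal order $\lambda^{(d-2)/2}$ and show that, for fixed $\beta$, every cuboid has a third Weyl term. No such term exists for the Dirichlet or Neumann Laplacian on a cube. For $d\geq 5$ and Robin parameters proportional to $\lambda^\tau$, the three-term law holds on all cuboids if and only if $1/3<\tau<2/3$. For fixed $\beta$, the number of valid terms grows at least like $d^{1/3}$.
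\end{abstract}

\maketitle

\section{Introduction and main results}

Let $R=\prod_{i=1}^d(0,l_i)$ be a cuboid in $\R^d$, $d\geq2$. For $\alpha>0$ we write $-\Delta_R^\alpha$ for the Robin Laplacian, the self-adjoint operator in $L^2(R)$ generated by the form
\[
 \int_R|\nabla u|^2\,dx+\alpha\int_{\partial R}|u|^2\,d\Haus^{d-1},\qquad u\in H^1(R).
\]
Let $N(-\Delta_R^\alpha,\lambda)$ be the number of its eigenvalues, with multiplicity, that do not exceed $\lambda$. We put $\alpha=\beta\sqrt\lambda$. The critical regime is the one in which $\beta$ stays of order one as $\lambda\to\infty$.

\subsection{Main results}

Let $L^{\rm sc}_{0,d}=(4\pi)^{-d/2}/\Gamma(1+d/2)$. For $\beta>0$ define a signed measure on $\R$, and coefficients indexed by $0\leq j\leq d$, by
\[
 \nu_\beta=\frac{\beta\,dx}{\pi(\beta^2+x^2)}-\frac12\delta_0,\qquad
 c_{d,j}(\beta)=L^{\rm sc}_{0,d-j}\int_{\{y\in\R^j:\,|y|\leq1\}}(1-|y|^2)^{(d-j)/2}\,d\nu_\beta^{\otimes j}(y),
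\]
with $c_{d,0}=L^{\rm sc}_{0,d}$. Let $V_j(R)$ be the $j$-th elementary symmetric polynomial in $l_1,\dots,l_d$, so that $V_d(R)=|R|$ and $V_{d-1}(R)=\frac12\Haus^{d-1}(\partial R)$. The remainder after $n$ terms is
\[
 \E_n(R,\beta,\lambda)=N(-\Delta_R^{\beta\sqrt\lambda},\lambda)-\sum_{j=0}^{n-1}c_{d,j}(\beta)V_{d-j}(R)\lambda^{(d-j)/2}.
\]
Throughout the paper,
\[
 r=\sqrt\lambda\,\min_il_i,\qquad \beta_*=\min\{\beta,\beta^{-1}\}.
\]

Baur and Larson \cite[Theorem 1.1]{BL2} proved that
\begin{equation}\label{eq:BL}
 |\E_2(R,\beta,\lambda)|\leq C_{d,\beta_0}|R|\lambda^{d/2}\bigl(r^{-2d/(d+1)}+r^{-d}\bigr)\qquad\text{for }\beta\geq\beta_0>0.
\end{equation}
To match their formulation, note that their $L_{0,d-1}(\beta)$ equals $2c_{d,1}(\beta)$ and that $\Haus^{d-1}(\partial R)\lambda^{(d-1)/2}$ is comparable to $|R|\lambda^{d/2}/r$. Our first theorem removes the hypothesis on $\beta$ and improves the exponent in every dimension.

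\begin{theorem}\label{thm:two}
If $d\geq5$, let $\kappa=2$. If $d\in\{2,3,4\}$, let $0<\kappa<\kappa_d$, where
\[
 \kappa_2=\tfrac{39}{29},\qquad\kappa_3=\tfrac{35}{23},\qquad\kappa_4=\tfrac74.
\]
There is a constant $C=C(d,\kappa)$ such that, for all cuboids $R\subset\R^d$ and all $\beta,\lambda>0$,
\[
 |\E_2(R,\beta,\lambda)|\leq C|R|\lambda^{d/2}\bigl(r^{-\kappa}+r^{-d}\bigr).
\]
\end{theorem}

For $d\geq5$ this follows from a more precise statement, which is our main result.

\begin{theorem}\label{thm:three}
Let $d\geq5$. There is a constant $C=C(d)$ such that, for all cuboids $R\subset\R^d$ and all $\beta,\lambda>0$,
\[
 |\E_3(R,\beta,\lambda)|\leq C|R|\lambda^{d/2}\Bigl(r^{-2}(1+r\beta_*^3)^{-1/32}+r^{-d}\Bigr).
\]
In particular, $\E_3(R,\beta,\lambda)=O(\lambda^{(d-2)/2-1/64})$ as $\lambda\to\infty$ with $R$ and $\beta$ fixed.
\end{theorem}

The function $c_{d,2}$ is real analytic on $(0,\infty)$ and tends to $\frac14L^{\rm sc}_{0,d-2}$ at both ends, so it has finitely many zeros. Hence, for $d\geq5$, the exponent $\kappa=2$ in Theorem~\ref{thm:two} is optimal for every cuboid and all but finitely many $\beta$.

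The third term is a feature of the Robin condition. The Dirichlet and Neumann counting functions of $(0,\pi)^d$ are constant between consecutive integers, so they have no such expansion with remainder $o(\lambda^{(d-2)/2})$. In the critical regime the boundary condition breaks up these eigenvalue clusters. In high dimensions this makes any prescribed number of terms visible.

\begin{theorem}\label{thm:many}
Let $n\geq3$, $d\geq n(n-1)(n-2)+7$ and $0<\beta_0\leq1$. There are $\delta=\delta(d,n)>0$ and $C=C(d,n,\beta_0)$ such that, for all cuboids $R\subset\R^d$, $\beta\in[\beta_0,\beta_0^{-1}]$ and $\lambda>0$,
\[
 |\E_{n+1}(R,\beta,\lambda)|\leq C|R|\lambda^{d/2}\bigl(r^{-n-\delta}+r^{-d}\bigr).
\]
\end{theorem}

Two-term asymptotics for Riesz means in the critical regime are due to Frank and Geisinger \cite{FG} and, for all positive orders on cuboids, to Baur and Larson \cite{BL1}. Hassell and Ivrii \cite{HI} obtained two terms for the counting function on smooth manifolds with boundary whose periodic billiards have measure zero. They also point out that this boundary condition breaks quantum periodicity. For a fixed Robin parameter on the square, Rudnick, Wigman and Yesha \cite{RWY} showed that the eigenvalues continue to cluster.

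The exponent in \eqref{eq:BL} is the classical one for lattice points in convex bodies. For ellipsoids the optimal exponent $2$ is known when $d\geq5$ \cite{BG,Go}, and for irrational diagonal ellipsoids a remainder of smaller order goes back to Jarn\'ik and Walfisz \cite{JW}. The Robin problem leads instead to $\lambda$-dependent bodies which differ from ellipsoids on the scale of the lattice spacing, so these results do not apply. For dilates of a fixed smooth convex body of positive curvature and $d\geq4$, Guo \cite{Guo} obtained the exponent $2-(d^2+3d+8)/(d^3+d^2+5d+4)$. Theorem~\ref{thm:two} exceeds this for each $d\geq4$.

We do not reach the optimal exponent when $d\leq4$. For $d=4$ we expect every $\kappa<2$ to be admissible. For $d=2,3$ the limit $\beta\to\infty$ contains the circle and sphere problems. Better exponents than ours are known there for a fixed convex body, see for instance \cite{Hux,Guo}, and our aim in these dimensions is only to improve \eqref{eq:BL} uniformly in $\beta$ and $R$. The exponent $1/32$ in Theorem~\ref{thm:three} has not been optimized.

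\subsection{Consequences outside the critical regime}

Theorem~\ref{thm:three} produces a third term as soon as $r\beta_*^3\to\infty$. For Robin parameters given by a power of $\lambda$, this condition is also necessary.

\begin{theorem}\label{thm:window}
Let $d\geq5$, $\alpha_0>0$ and $\tau\in\R$, and set $\beta(\lambda)=\alpha_0\lambda^{\tau-1/2}$, so that the Robin parameter is $\alpha_0\lambda^\tau$. Then
\begin{equation}\label{eq:law}
 \E_3(R,\beta(\lambda),\lambda)=o(\lambda^{(d-2)/2})\qquad\text{as }\lambda\to\infty
\end{equation}
holds for every cuboid $R\subset\R^d$ if and only if $1/3<\tau<2/3$. For all other $\tau$ it fails on $(0,\pi)^d$.
\end{theorem}

\subsection{Outline of the proofs}

As in the classical treatment of diagonal ellipsoids, we express the remainder through a product of $d$ one-dimensional exponential sums. We use the exact eigenvalue equation on an interval. Uniformity as $\beta\to0$ comes from the fact that the reflection coefficient is bounded and holomorphic in a half-plane.

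After a dyadic decomposition, the phases are nearly quadratic and have a strictly positive third derivative. Section~\ref{sec:sums} gives moment bounds for such sums. The main point is a fifth moment bound which improves as the third derivative grows. Theorems~\ref{thm:two}--\ref{thm:many} are proved in Section~\ref{sec:proofs}. Theorem~\ref{thm:many} and the cases $d=2,3$ also use Heath-Brown's derivative test \cite{HB}. The growth $d^{1/3}$ arises as it does in the generalized divisor problem, cf.\ \cite[Corollary 3]{HB}. In Section~\ref{sec:window} a Gauss sum is used to detect the eigenvalue clusters when $\tau\notin(1/3,2/3)$.

We write $e(x)=e^{2\pi\ii x}$ and $\|x\|=\operatorname{dist}(x,\Z)$. The number $\eps>0$ is arbitrarily small, and $O(x^{-\infty})$ means $O_n(x^{-n})$ for every $n$. Implicit constants may depend on $d$ and $\eps$. They never depend on $R$, $\lambda$ or $\beta$, except for a dependence on $\beta_0$ in the proof of Theorem~\ref{thm:many}.

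\section{On exponential sums with nearly quadratic phase}\label{sec:sums}

We use three classical facts \cite[Chapter 2]{GK}. Let $f$ be a real function on an interval $I$ of length at most $K$, where $K\geq1$. Sums over $I$ are over its integer points.
\begin{itemize}
\item[(A)] If $f'$ is monotone and $\|f'\|\geq\delta>0$, then $|\sum_{k\in I}e(f(k))|\lesssim\delta^{-1}$.
\item[(B)] If $f''\asymp\Lambda>0$, then $|\sum_{k\in I}e(f(k))|\lesssim K\Lambda^{1/2}+\Lambda^{-1/2}$.
\item[(C)] If $1\leq H\leq K$, then
\[
 \Bigl|\sum_{k\in I}e(f(k))\Bigr|^2\lesssim\frac{K^2}{H}+\frac KH\sum_{1\leq h\leq H}\Bigl|\sum_{k,\,k+h\in I}e(f(k+h)-f(k))\Bigr|.
\]
\end{itemize}

Now let $K\geq2$, let $I$ be an interval of length at most $K$, and let $F\in C^3(I)$ satisfy
\begin{equation}\label{eq:F}
 F'\asymp K,\qquad F''\asymp1,\qquad F'''\asymp\eta K^{-3},\qquad\text{where }0<\eta\lesssim K.
\end{equation}
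Put
\[
 S(s)=\sum_{k\in I}e(sF(k)),\qquad\M_p(\sigma)=\frac1\sigma\int_\sigma^{2\sigma}|S(s)|^p\,ds.
\]
By (B),
\begin{equation}\label{eq:smalls}
 |S(s)|\lesssim\min\{K,s^{-1/2}\}\qquad\text{for }0<s\lesssim1/K.
\end{equation}

\begin{proposition}\label{prop:moments}
For $\sigma\geq1/K$ and $\Sigma\geq1$, with constants depending only on those in \eqref{eq:F},
\begin{align}
 \M_4(\sigma)&\lesssim K^{9/4}\log^2K,\label{eq:M4}\\
 \int_{1/K}^\Sigma|S(s)|^5\,\frac{ds}s&\lesssim K^3\Sigma^{1/4}(1+\eta)^{-1/25},\label{eq:M5}\\
 \M_6(\sigma)&\lesssim K^4.\label{eq:M6}
\end{align}
\end{proposition}

The proof rests on the following splitting into a uniform bound and a major arc contribution.

\begin{lemma}\label{lem:split}
Let $0\leq\gamma\leq1/3$ and $\sigma\geq1/K$. Set $Z=1+\sigma\eta$, $\sigma_-=\min\{1,\sigma\}$ and
\[
 Y=K^{1/2}Z^{(1-\gamma)/4}(\log K)^{1/2}.
\]
Then $|S|\lesssim Y+G$ on $[\sigma,2\sigma]$, where $0\leq G\lesssim K\sigma_-^{1/2}Z^{-(1-\gamma)/4}$ and
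\[
 \frac1\sigma\int_\sigma^{2\sigma}G^4\,ds\lesssim K^2Z^\gamma\log^2K,\qquad
 \frac1\sigma\int_\sigma^{2\sigma}G^5\,ds\lesssim K^3\sigma_-^{1/2}Z^{-(1-5\gamma)/4}.
\]
\end{lemma}

\begin{proof}
Let $H=KZ^{-\gamma}$. Since $\gamma\leq1/3$, we have $K^2/H\lesssim Y^2$. If $H<1$ we may therefore take $G=0$, so assume $H\geq1$.

Fix one value $A$ of $F''$. For $s\in[\sigma,2\sigma]$, Dirichlet's theorem gives coprime integers $a\geq0$ and $1\leq q\leq2H$ with
\[
 sA=\frac aq+\theta,\qquad|\theta|\leq\frac1{2qH}.
\]
For $1\leq h\leq H$ let $f_h(k)=s(F(k+h)-F(k))$ and $B_h=|\sum_{k,\,k+h\in I}e(f_h(k))|$. By \eqref{eq:F},
\[
 f_h''\asymp h\sigma\eta K^{-3},\qquad|f_h'-hsA|\leq C_0hZK^{-2}.
\]
Using (B) if $\sigma\eta\geq1$ and the trivial bound otherwise, we get
\begin{equation}\label{eq:B1}
 B_h\lesssim(hZ/K)^{1/2}+K^{3/2}(hZ)^{-1/2}.
\end{equation}
By (A),
\begin{equation}\label{eq:B2}
 B_h\lesssim\|hsA\|^{-1}\qquad\text{if }\|hsA\|\geq2C_0hZK^{-2}.
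\end{equation}

Consider first those $h$ with $q\nmid h$. For them $\|hsA\|\geq\frac12\|ha/q\|$, and $[1,H]$ is covered by $O(H/q)$ blocks of $q$ consecutive integers. Hence the $h$ to which \eqref{eq:B2} applies contribute $O(H\log K)$ to $\sum B_h$. Every other $h\in(U/2,U]$ satisfies $0<\|ha/q\|\leq4C_0UZK^{-2}$, and there are $O(HUZK^{-2})$ of these. Applying \eqref{eq:B1} and summing over $U=H,H/2,\dots$ gives
\[
 \sum_{q\nmid h}B_h\lesssim H\log K+H(HZ/K)^{1/2}.
\]

If $q\mid h$, then $\|hsA\|=h|\theta|$. When $K^2|\theta|\geq2C_0Z$ we take the geometric mean of \eqref{eq:B2} and the trivial bound, and otherwise we use \eqref{eq:B1}. In both cases
\[
 B_h\lesssim(hZ/K)^{1/2}+K^{3/2}h^{-1/2}(Z+K^2|\theta|)^{-1/2}.
\]
The sum of $h^{-1/2}$ over these $h$ is at most $2H^{1/2}/q$. Thus (C) yields
\[
 |S(s)|^2\lesssim\frac{K^2}H+K\log K+(KHZ)^{1/2}+\frac{K^2Z^{\gamma/2}}{q(Z+K^2|\theta|)^{1/2}}.
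\]
The first three terms are $O(Y^2)$. If $a\geq1$, let $G(s)^2$ be the last term. If $a=0$, then $\sigma K\lesssim Z^\gamma\lesssim(\sigma K)^{1/3}$, so $\sigma\asymp1/K$. In that case $|S(s)|\lesssim Y$ by \eqref{eq:smalls}, and we put $G(s)=0$.

When $a\geq1$ we have $a/q\asymp\sigma$. Hence $q\gtrsim1/\sigma_-$, which gives the pointwise bound on $G$, and each $q$ occurs with $O(q\sigma)$ values of $a$. It follows that
\[
 \frac1\sigma\int_\sigma^{2\sigma}G^p\,ds\lesssim K^pZ^{p\gamma/4}\sum_{1/\sigma_-\lesssim q\leq2K}q^{1-p/2}\int_0^1\frac{d\theta}{(Z+K^2\theta)^{p/4}}.
\]
The cases $p=4$ and $p=5$ are the remaining claims.
\end{proof}

The next proof uses the monotonicity of the number of solutions of a Diophantine inequality to pass from small $s$ to large $s$. This device is borrowed from Robert and Sargos \cite{RS}.

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
For $p\in\N$, let $\mathcal N_p(\delta)$ be the number of integer tuples in $I^{2p}$ with $|\sum_{i=1}^p(F(k_i)-F(k_{p+i}))|\leq\delta$. The function $(\sin\pi x/\pi x)^2$ and its Fourier transform $(1-|x|)_+$ are non-negative. Integrating $|S|^{2p}$ against their dilates gives
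\[
 \M_{2p}(\sigma)\lesssim\mathcal N_p\Bigl(\frac1{4\sigma}\Bigr)\lesssim\frac1\sigma\int_0^\sigma|S|^{2p}\,ds.
\]
Since $F'\asymp K$, the first inequality shows that $\M_2(\sigma)\lesssim K$ for $\sigma\geq1/K$. Since $\mathcal N_p$ is non-decreasing, we also obtain
\begin{equation}\label{eq:mono}
 \M_{2p}(\sigma)\lesssim\frac1{\sigma_0}\int_0^{\sigma_0}|S|^{2p}\,ds\qquad\text{for }\sigma\geq\sigma_0>0.
\end{equation}

Apply Lemma~\ref{lem:split} with $\gamma=1/3$. From $|S|^4\lesssim Y^2|S|^2+G^4$ and $Z\lesssim\sigma K$ we get
\[
 \M_4(\sigma)\lesssim K^2(\sigma K)^{1/3}\log^2K.
\]
This proves \eqref{eq:M4} for $\sigma\leq\sigma_0:=K^{-1/4}$. By \eqref{eq:smalls}, $\int_0^{1/K}|S|^4\,ds\lesssim K^2\log K$. Consequently $\sigma_0^{-1}\int_0^{\sigma_0}|S|^4\,ds\lesssim K^{9/4}\log^2K$, and \eqref{eq:mono} gives \eqref{eq:M4} for $\sigma\geq\sigma_0$.

Next apply Lemma~\ref{lem:split} with $\gamma=1/6$. We have $|S|^5\lesssim Y|S|^4+G^5$ and $\sigma_-(1+\eta)\leq Z\lesssim\sigma K$. Together with \eqref{eq:M4} this gives
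\[
 \M_5(\sigma)\lesssim K^{3-1/24}\sigma^{5/24}\log^3K+K^3\sigma_-^{11/24}(1+\eta)^{-1/24}.
\]
Summing over $\sigma=2^n/K\leq\Sigma$, $n\geq0$, and using $1+\eta\lesssim K$, we obtain \eqref{eq:M5}.

Finally, $|S|\lesssim K$, so \eqref{eq:M5} implies \eqref{eq:M6} for $\sigma\leq1$. Combined with \eqref{eq:smalls}, it also gives $\int_0^1|S|^6\,ds\lesssim K^4$. Now \eqref{eq:mono} with $\sigma_0=1$ covers $\sigma\geq1$.
\end{proof}

We also need a higher derivative test. Heath-Brown \cite[Theorem 1]{HB} proved the following. Let $j\geq3$, $\zeta=1/(j(j-1))$ and $M\geq1$. If $f$ is a real $C^j$ function with $|f^{(j)}|\asymp\Lambda$ on an interval $I$ of length at most $M$, then
\begin{equation}\label{eq:HB}
 \Bigl|\sum_{u\in I}e(f(u))\Bigr|\lesssim_{j,\eps}M^\eps\bigl(M\Lambda^\zeta+M^{1-\zeta}+M^{1-2\zeta}\Lambda^{-2\zeta/j}\bigr).
\end{equation}
We use it in a form that allows $f^{(j)}$ to vanish.

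\begin{lemma}\label{lem:HB}
Let $j\geq4$, $\zeta=1/(j(j-1))$, $M\geq1$ and $\Lambda\geq M^{-j/2}$. Let $f$ be a real $C^j$ function on an interval $I\subset[0,CM]$, and suppose that
\[
 f^{(j)}(u)=\Lambda\bigl(a(u)P(u/M)+O(M^{-1/2})\bigr),
\]
where $|a|\asymp1$ and $P$ is a real monic polynomial of degree $j-2$ with coefficients $O(1)$. Then
\[
 \Bigl|\sum_{u\in I}e(f(u))\Bigr|\lesssim M^{1+\eps}(\Lambda+M^{-1})^\zeta.
\]
\end{lemma}

\begin{proof}
Factoring $P$ shows that $\{u:|P(u/M)|\leq y\}$ consists of $O(1)$ intervals of length $O(My^{1/(j-2)})$. Fix a large constant $C_1$. There are $O(M^{1-\zeta})$ integers with $|P(u/M)|\leq C_1M^{-1/2}$.

Divide the rest of $I$ into the sets where $y<|P(u/M)|\leq2y$, with $y$ running dyadically over $C_1M^{-1/2}\leq y\lesssim1$. Each set is a union of $O(1)$ intervals of length $O(My^{1/(j-2)})$ on which $|f^{(j)}|\asymp\Lambda y$. Apply \eqref{eq:HB} to these intervals. All three resulting terms contain $y$ to a positive power, so we may replace $y$ by $1$. The third term is then dominated by the second, because $\Lambda\geq M^{-j/2}$.
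\end{proof}

\section{Remainder estimates for the Robin counting function}\label{sec:proofs}

In this section we prove Theorems~\ref{thm:two}--\ref{thm:many}. By scaling we may assume that $\lambda=1$, so that $r=\min_il_i$. Put
\[
 \phi(x)=2\arctan(x/\beta),\qquad\Phi(x)=\Phi_\ell(x)=\ell x+\phi(x).
\]
The eigenvalues of the Robin Laplacian on $(0,\ell)$ with parameter $\beta$ are $x_k^2$, $k\geq1$, where $\Phi(x_k)=\pi k$; see for instance the proof of \cite[Lemma 3.1]{BL2}. By scale invariance, the functions $x^n\phi^{(n)}(x)$ are bounded independently of $\beta$.

Separation of variables gives $N(-\Delta_R^\beta,1)\leq\prod_i(1+l_i/\pi)$. Moreover $|c_{d,j}(\beta)|V_{d-j}(R)\lesssim|R|r^{-j}$. The three theorems are therefore trivial for bounded $r$, and from now on $r$ is large. Since $\E_n=\E_{d+1}+O(|R|r^{-n})$, it suffices to estimate $\E_{d+1}$.

\subsection{Estimating the remainder by exponential sums}

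Fix an even $w\in C_c^\infty((-2,2))$ which equals $1$ on $[-\frac32,\frac32]$ and is non-increasing on $[0,\infty)$. Define
\[
 \mu_\ell=\frac12\sum_{k\geq1}(\delta_{x_k}+\delta_{-x_k}),\qquad
 \mu_\ell^0=\frac{\Phi'(x)}{2\pi}\,dx-\frac12\delta_0=\frac\ell{2\pi}\,dx+\nu_\beta,
\]
and
\[
 \Theta_\ell(t)=\frac1\ell\int w(x)e^{\ii tx^2}\,d\mu_\ell(x),\qquad
 \Theta_\ell^0(t)=\frac1\ell\int w(x)e^{\ii tx^2}\,d\mu^0_\ell(x).
\]
The total variation of $\nu_\beta$ is $3/2$. Hence, for $\ell\geq1$,
\begin{equation}\label{eq:trivial}
 |\Theta_\ell(t)|+|\Theta^0_\ell(t)|\lesssim1,\qquad|\Theta_\ell^0(t)|\lesssim|t|^{-1/2}+\ell^{-1}.
\end{equation}
Since $\Phi$ is an odd diffeomorphism of $\R$, Poisson summation in the variable $\Phi(x)/\pi$ gives
\begin{equation}\label{eq:poisson}
 \Theta_\ell(t)-\Theta_\ell^0(t)=\frac1{\pi\ell}\sum_{m\geq1}\int_\R w(x)e^{\ii tx^2}\Phi'(x)e^{2\ii m\Phi(x)}\,dx.
\end{equation}
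The derivatives of $\Phi$ blow up near the origin as $\beta\to0$. The next lemma shows that a non-stationary phase estimate nevertheless holds uniformly in $\beta$.

\begin{lemma}\label{lem:nonstat}
Let $\ell\geq1$, $m\in\N$, $(m\ell)^{-3/4}\leq X\leq1$ and $|t|\leq m\ell/(4X)$. Let $a$ be supported in $[-2X,2X]$, with $|a^{(n)}|\lesssim_nX^{-n}$ for all $n\geq0$. Then
\[
 \int_\R a(x)e^{\ii tx^2}\Phi'(x)e^{2\ii m\Phi(x)}\,dx=O((m\ell)^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $g(x)=a(x)e^{\ii tx^2}$ and $\hat g(\xi)=\int g(x)e^{-\ii x\xi}\,dx$. The integral equals $-(2\ii m)^{-1}\int g'e^{2\ii m\Phi}\,dx$. Write $g=g_0+g_1$, where $\hat g_0(\xi)=w(\xi/(m\ell))\hat g(\xi)$.

The Schwartz function $g_0'(x)e^{2\ii m\ell x}$ has Fourier support in $(0,\infty)$. The function
\[
 e^{2\ii m\phi(x)}=\Bigl(\frac{\beta+\ii x}{\beta-\ii x}\Bigr)^{2m}
\]
is bounded and holomorphic in the upper half-plane. Moving the contour upwards shows that $\int g_0'e^{2\ii m\Phi}\,dx=0$.

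If $|\xi|\geq\frac32m\ell$, then $|\xi-2tx|\geq|\xi|/3$ on the support of $a$, and $X|\xi|\geq|\xi|^{1/4}$. Repeated integration by parts shows that $\hat g$ and its derivative are $O(|\xi|^{-\infty})$ for such $\xi$. Thus $\|g_1'\|_{L^1}\lesssim\|\xi\hat g_1\|_{H^1}=O((m\ell)^{-\infty})$.
\end{proof}

Taking $X=1$ and $a=w$ in \eqref{eq:poisson}, we find that
\begin{equation}\label{eq:short}
 \Theta_\ell(t)=\Theta_\ell^0(t)+O(\ell^{-\infty})\qquad\text{for }|t|\leq\ell/4.
\end{equation}
Set $D(t)=\prod_i\Theta_{l_i}(t)-\prod_i\Theta_{l_i}^0(t)$.

\begin{proposition}\label{prop:reduction}
There are fixed functions $b_\pm\in C_c^\infty((-1,1))$ such that, for $r\leq T_0\leq r^d$,
\begin{equation}\label{eq:red1}
 \frac{|\E_{d+1}|}{|R|}\lesssim\frac1{T_0}+\max_\pm\Bigl|\int_0^\infty D(t)e^{-\ii t}b_\pm(t/T_0)\bigl(1-w(8t/r)\bigr)\frac{dt}t\Bigr|.
\end{equation}
In particular,
\begin{equation}\label{eq:red2}
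 \frac{|\E_{d+1}|}{|R|}\lesssim\frac1{T_0}+r^{-d/2}+\max_i\int_{\{l_i/4\leq t\leq T_0\}}|\Theta_{l_i}(t)|^d\,\frac{dt}t.
\end{equation}
\end{proposition}

\begin{proof}
Choose a Schwartz function $\varphi\geq0$ of integral one, positive on $[-1,1]$, with $\hat\varphi\in C_c^\infty((-1,1))$. Let $\chi=\one_{(-\infty,0]}*\varphi$ and $\delta_n=\sup_{[n-1,n+1]}|\chi-\one_{(-\infty,0]}|$. For large $C$ the functions
\[
 \chi_\pm=\chi\pm C\sum_{n\in\Z}\delta_n\varphi(\cdot-n)
\]
satisfy $\chi_-\leq\one_{(-\infty,0]}\leq\chi_+$, and the differences decay rapidly. Furthermore $\chi_\pm'(v)=\ii\int b_\pm(t)e^{\ii tv}\,dt$ with $b_\pm\in C_c^\infty((-1,1))$.

Let $\mu=\bigotimes_i(l_i^{-1}w\mu_{l_i})$ and $\mu^0=\bigotimes_i(l_i^{-1}w\mu^0_{l_i})$. Both measures have total variation $O(1)$. Expanding the second product shows that
\[
 \E_{d+1}/|R|=(\mu-\mu^0)(\{|x|\leq1\}).
\]
We have $|\mu^0|(\{||x|^2-1|\leq\delta\})\lesssim\delta$ for all $\delta>0$. Indeed, if $\delta\leq1/2$, then every point of this shell has a coordinate with $|x_i|\geq(2d)^{-1/2}$, and there the $i$-th factor of $\mu^0$ has a bounded density. Since $\mu\geq0$, it follows that, up to an error $O(1/T_0)$, the number $\E_{d+1}/|R|$ lies between the two numbers
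\[
 \int\chi_\pm\bigl(T_0(|x|^2-1)\bigr)\,d(\mu-\mu^0)=\chi_\pm(-T_0)D(0)+\int_\R(D(t)-D(0))e^{-\ii t}b_\pm(t/T_0)\frac{dt}t.
\]
Now $|D'|\lesssim1$, and $D(t)=O(r^{-\infty})$ for $|t|\leq r/4$ by \eqref{eq:short}. At the cost of $O(r^{-\infty})$ we may therefore insert the factor $1-w(8t/r)$ and then delete both occurrences of $D(0)$. The contributions of $t>0$ and $t<0$ are complex conjugates, which proves \eqref{eq:red1}.

The integrand in \eqref{eq:red1} is supported in $[r/8,T_0]$. Hence \eqref{eq:red2} follows from H\"older's inequality, \eqref{eq:trivial} and \eqref{eq:short}.
\end{proof}

\subsection{Dimensions four and higher}

For large $\ell$ define $F(u)=\ell^2x^2$, where $x=\Phi^{-1}(\pi u)$. With $Q=\beta^2+x^2$ we have $\Phi'=\ell+2\beta/Q$, $\Phi''=-4\beta x/Q^2$ and $x\Phi'''+3\Phi''=-16\beta^3x/Q^3$. Differentiating with $dx/du=\pi/\Phi'$ gives
\[
 F'=\frac{2\pi\ell^2x}{\Phi'},\qquad
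 F''=\frac{2\pi^2\ell^2(\Phi'-x\Phi'')}{(\Phi')^3},\qquad
 F'''=\frac{32\pi^3\ell^2}{(\Phi')^5}\Bigl(\frac{\beta^3x\Phi'}{Q^3}+\frac{3\beta^2x^3}{Q^4}\Bigr).
\]

Let $X\in[\ell^{-1/2},1]$ be an integer power of $2$. For $X<x\leq2X$ we have $\ell\leq\Phi'\leq2\ell$ and $0\leq-x\Phi''\leq2\ell$. The corresponding values of $u$ thus form an interval of length at most $\ell X$, on which \eqref{eq:F} holds with absolute constants and
\[
 K=\ell X,\qquad\eta=\eta_X=\frac{\ell\beta^3X^4}{(\beta^2+X^2)^3}+\frac{\beta^2X^6}{(\beta^2+X^2)^4}.
\]
Note that
\begin{equation}\label{eq:eta}
 \ell\beta_*^3X^4\lesssim\eta_X\lesssim K.
\end{equation}
For $y\in[\frac32,2]$ let $S_{X,y}(s)$ be the sum of $e(sF(k))$ over those $k$ with $X<x_k\leq\min\{2X,y\}$. Only $O(\ell^{1/2})$ of the $x_k$ lie below $2\ell^{-1/2}$, so
\begin{equation}\label{eq:blocks}
 \Theta_\ell(2\pi\ell^2s)=\frac1\ell\int_{3/2}^2|w'(y)|\sum_XS_{X,y}(s)\,dy+O(\ell^{-1/2}).
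\end{equation}
By \eqref{eq:smalls},
\begin{equation}\label{eq:blocksmall}
 |S_{X,y}(s)|\lesssim\ell^{1/2}\qquad\text{for }(8\pi\ell)^{-1}\leq s\leq(\ell X)^{-1}.
\end{equation}

\begin{lemma}\label{lem:theta}
For large $\ell$ and $1\leq\Sigma\leq\ell^d$, the integrals $I_p=\int_{\ell/4}^{\ell^2\Sigma}|\Theta_\ell(t)|^p\,dt/t$ satisfy
\[
 I_4\lesssim\ell^{-7/4+\eps},\qquad I_5\lesssim\ell^{-2}\Sigma^{1/4}(1+\ell\beta_*^3)^{-1/25},\qquad I_6\lesssim\ell^{-2+\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:blocks}, \eqref{eq:blocksmall} and Minkowski's inequality,
\[
 I_p^{1/p}\lesssim\ell^{-1/2}\log^2\ell+\frac1\ell\sup_y\sum_X\Bigl(\int_{1/(\ell X)}^\Sigma|S_{X,y}(s)|^p\frac{ds}s\Bigr)^{1/p}.
\]
The cases $p=4$ and $p=6$ follow from \eqref{eq:M4} and \eqref{eq:M6}. For $p=5$ we use \eqref{eq:M5} and $1+\eta_X\gtrsim X^4(1+\ell\beta_*^3)$. The second term is then at most a constant times
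\[
 \ell^{-2/5}\Sigma^{1/20}(1+\ell\beta_*^3)^{-1/125}\sum_XX^{3/5-4/125}.
\]
The last sum is $O(1)$, and the term $\ell^{-1/2}\log^2\ell$ is of smaller order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}, and of Theorem~\ref{thm:two} for $d\geq4$]
For $d=4$, use \eqref{eq:red2} with $T_0=r^2$ and the bound for $I_4$.

For $d\geq5$ take $\Sigma=(1+r\beta_*^3)^{1/32}$ and $T_0=r^2\Sigma$. Since $l_i\geq r$ and $|\Theta_{l_i}|^d\lesssim|\Theta_{l_i}|^5$, the bound for $I_5$ and \eqref{eq:red2} give
\[
 |\E_{d+1}|/|R|\lesssim r^{-2}(1+r\beta_*^3)^{-1/32}+r^{-5/2}+r^{-2}(1+r\beta_*^3)^{1/128-1/25}.
\]
As $\frac1{25}-\frac1{128}>\frac1{32}$, the first term dominates. Both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $0<\delta<1$. We claim that
\begin{equation}\label{eq:sup}
 |\Theta_\ell(t)|\lesssim\ell^{\eps-(1-\delta)/(n(n-1))}\qquad\text{for }\ell/4\leq t\leq\ell^{n+\delta}.
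\end{equation}
Write $t=2\pi\ell^2s$.

Suppose first that $s\leq\ell^{1+\delta}$. We use \eqref{eq:blocks}. Blocks with $s\leq1/K$ are covered by \eqref{eq:blocksmall}. To the other blocks we apply Lemma~\ref{lem:split} with $\sigma=s$, noting that $s\ell X^4\lesssim Z\lesssim s\ell$ by \eqref{eq:eta}. For $s\leq1$, the choice $\gamma=0$ gives $|S_{X,y}(s)|\lesssim\ell^{3/4+\eps}$. For $1\leq s\leq\ell^{1+\delta}$, the choice $\gamma=1/3$ gives
\[
 |S_{X,y}(s)|\lesssim\ell^{1/2+\eps}(s\ell)^{1/6}+\ell X(\ell X^4)^{-1/6}\lesssim\ell^{1+\eps-(1-\delta)/6}.
\]
This proves \eqref{eq:sup} in this range.

Otherwise $\ell^{j-3}\leq s\leq\ell^{j-2+\delta}$ for some $4\leq j\leq n$. Put $z=\pi u/\ell=x+\phi(x)/\ell$. Then $x$ is a smooth function of $(z,1/\ell,\beta)$, and $\beta$ lies in a compact subset of $(0,\infty)$. Taylor expansion in $1/\ell$ gives
\[
 F=\ell^2z^2-2\ell z\phi(z)+O(1)
\]
in $C^j([0,3])$ as a function of $z$. We have $(z\phi(z))''=4\beta^3(\beta^2+z^2)^{-2}$. The $(j-2)$-th derivative of $(\beta^2+z^2)^{-2}$ is $(\beta^2+z^2)^{-j}$ times a polynomial of degree $j-2$ with leading coefficient $(-1)^j(j+1)!/6$. Therefore Lemma~\ref{lem:HB} applies to $sF$ on the whole range $0<x\leq y$, with $M=\ell$ and $\Lambda=s\ell^{1-j}\in[\ell^{-2},\ell^{\delta-1}]$. It bounds the sum by $O(\ell^{1+\eps-(1-\delta)/(j(j-1))})$. Integrating against $|w'(y)|\,dy$ completes the proof of \eqref{eq:sup}.

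Now take $T_0=r^{n+\delta}$ in \eqref{eq:red2}. By \eqref{eq:sup} and the bound for $I_6$,
\[
 |\E_{d+1}|/|R|\lesssim r^{-n-\delta}+r^{-d/2}+r^{\eps-2-(1-\delta)(d-6)/(n(n-1))}.
\]
By hypothesis $d/2>n+1$ and $(d-6)/(n(n-1))>n-2$. The first term therefore dominates when $\delta$ and $\eps$ are small enough.
\end{proof}

\subsection{Dimensions two and three}

Here we keep the oscillation in \eqref{eq:red1}. We use stationary phase in the following form: for $B\in C_c^\infty(\R)$,
\begin{equation}\label{eq:fresnel}
 \int_\R e^{\pm\ii z^2}B(z)\,dz=\sqrt\pi e^{\pm\ii\pi/4}B(0)+O\Bigl(\max_{2\leq n\leq4}\|B^{(n)}\|_\infty\Bigr),
\end{equation}
with an absolute constant. To see this, write $B(z)=B(0)+zB_1(z)$, so that $\|B_1^{(n)}\|_\infty\leq\|B^{(n+1)}\|_\infty$. One integration by parts turns the error into a multiple of $\int e^{\pm\ii z^2}B_1'\,dz$. Two more on $|z|\geq1$ bound this by $O(\|B_1'\|_{C^2})$.

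\begin{proof}[Proof of Theorem~\ref{thm:two} for $d=2,3$]
Assume that $l_1=r$, and let
\[
 j=7-d,\qquad\zeta=\frac1{j(j-1)},\qquad T_0=r^{\kappa_d}.
\]
By \eqref{eq:red1} and a smooth dyadic partition, it is enough to show that
\begin{equation}\label{eq:J}
 J:=\int D(t)e^{-\ii t}\psi(t/T)\frac{dt}t=O(r^{\eps-\kappa_d})
\end{equation}
whenever $r/32\leq T\leq T_0$ and $\psi$ is supported in $[1,4]$ with $\psi^{(n)}=O_n(1)$. Put $M=1+T/r$ and $h=T^{1/2}/r$. Then
\[
 M\asymp T/r\lesssim r^{\kappa_d-1},\qquad h\asymp MT^{-1/2},\qquad h\leq r^{-1/5}\lesssim M^{-\zeta}.
\]

\emph{Step 1: expansion of each factor.} Let $\ell=l_i$, $t\in[T,4T]$ and $X_m=m\ell/(16T)$. By Lemma~\ref{lem:nonstat} with $X=1$, the terms of \eqref{eq:poisson} with $X_m\geq1$ sum to $O(r^{-\infty})$. For the other terms we have $X_m\geq(m\ell)^{-3/4}$, because $16T\leq r^{7/4}$. The same lemma with $X=X_m$ then allows us to insert the factor $1-w(x/X_m)$. Set
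\[
 A_m(x)=w(x)\bigl(1-w(x/X_m)\bigr)\frac{\Phi'(x)}{\pi\ell}e^{2\ii m\phi(x)}.
\]
On the support of $A_m$ we have $|x|\geq X_m$. Hence $\Phi'/\ell=1+O(h^2)$ there, and $|A_m^{(n)}|\lesssim_n(m/X_m)^n\lesssim M^n$. Completing the square gives
\begin{equation}\label{eq:expansion}
 \Theta_{l_i}(t)=t^{-1/2}\sum_{0\leq m<16T/l_i}e^{-\ii m^2l_i^2/t}a_{i,m}(t)+O(r^{-\infty}),
\end{equation}
where $a_{i,0}(t)=t^{1/2}\Theta^0_{l_i}(t)$ and, for $m\geq1$,
\[
 a_{i,m}(t)=\int_\R e^{\ii z^2}A_m(-m\ell/t+zt^{-1/2})\,dz.
\]
By \eqref{eq:fresnel},
\begin{equation}\label{eq:amain}
 a_{i,m}(t)=\pi^{-1/2}e^{\ii\pi/4}w(ml_i/t)e^{-2\ii m\phi(ml_i/t)}+O(h)\qquad(m\geq1).
\end{equation}

We also have
\begin{equation}\label{eq:ader}
 |a_{i,m}^{(n)}(t)|\lesssim_nr^{-n}\qquad(m,n\geq0).
\end{equation}
For $m\geq1$, each $t$-derivative applies the operator $\partial_t+(2t)^{-1}(m\ell/t-x)\partial_x$ to the amplitude. This multiplies the bounds for the amplitude and its $x$-derivatives by $O(M/T)=O(1/r)$, so \eqref{eq:fresnel} gives \eqref{eq:ader}. For $m=0$, use $t\partial_te^{\ii tx^2}=\frac12x\partial_xe^{\ii tx^2}$ and integrate by parts. The $L^1$ norm of $(x\partial_x)^n\phi'$ does not depend on $\beta$. Thus $(t\partial_t)^n\Theta^0_\ell=O_n(t^{-1/2}+\ell^{-1})=O_n(t^{-1/2})$, which implies \eqref{eq:ader}.

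\emph{Step 2: integration in $t$.} Insert \eqref{eq:expansion} into $J$. This gives a sum over $O(M^d)$ non-zero vectors $m=(m_1,\dots,m_d)$, with phases $-t-\rho^2/t$, where
\[
 \rho=\Bigl(\sum_im_i^2l_i^2\Bigr)^{1/2}\lesssim T.
\]
The substitution $z=t^{1/2}-\rho t^{-1/2}$ turns the phase into $-2\rho-z^2$. We have $|d^nt/dz^n|\lesssim_nT^{1-n/2}$ for $t\in[T,4T]$, and $z=0$ corresponds to $t=\rho$, where $dt/dz=\rho^{1/2}$. By \eqref{eq:ader} and \eqref{eq:fresnel}, the term with index $m$ equals
\[
 \sqrt\pi e^{-\ii\pi/4}e^{-2\ii\rho}\rho^{-(d+1)/2}\psi(\rho/T)\prod_ia_{i,m_i}(\rho)+O(hT^{-(d+1)/2}).
\]
Only $O(M^{d-\zeta})$ vectors have some $m_i\leq M^{1-\zeta}$, and we estimate these terms trivially. For the others we use \eqref{eq:amain}, noting that $w(m_il_i/\rho)=1$. With a constant $C_d$, we obtain
\begin{equation}\label{eq:dual}
 J=C_d\sum_{M^{1-\zeta}<m_i<16T/l_i}\frac{\psi(\rho/T)}{\rho^{(d+1)/2}}e^{-2\ii\Psi(m)}+O\bigl(T^{-(d+1)/2}M^{d-\zeta}\bigr),
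\end{equation}
where $\Psi(m)=\rho+\sum_im_i\phi(m_il_i/\rho)$.

\emph{Step 3: summation over $m_1$.} Fix $m_2,\dots,m_d$, and write $u=m_1$ and $\rho=r(u^2+v^2)^{1/2}$. Then $M^{1-\zeta}\leq u,v\lesssim M$. We may restrict $u$ to the interval on which $T\leq\rho\leq4T$, where $u^2+v^2\asymp M^2$. Since $\partial_u^2\rho=rv^2(u^2+v^2)^{-3/2}$, further differentiation gives
\[
 \partial_u^j\rho=\Lambda a(u)P(u/M),\qquad\Lambda=rv^2M^{-1-j},
\]
with $a$ and $P$ as in Lemma~\ref{lem:HB}. Here $rM^{1-j-2\zeta}\leq\Lambda\lesssim rM^{1-j}$. Since $M\lesssim r^{12/23}$ and $r$ is large, we have $r\geq M^{8/5}$, and hence $\Lambda\geq M^{-j/2}$.

The derivatives of $y\mapsto\phi(e^y)$ are bounded independently of $\beta$, and $\partial_u^n\log(m_il_i/\rho)=O_n(u^{-n})$ for $n\geq1$. Using $(j+2)\zeta\leq1/2$, we find
\[
 |\partial_u^j(\Psi-\rho)|\lesssim Mu^{-j}\leq\Lambda M^{(j+2)\zeta}/r\leq\Lambda M^{-1/2}.
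\]
Thus Lemma~\ref{lem:HB} applies to $-\Psi/\pi$ on every subinterval. Partial summation in \eqref{eq:dual} gives
\[
 |J|\lesssim r^{-(d+1)/2}M^{(d-1)/2+\eps}\bigl((rM^{1-j})^\zeta+M^{-\zeta}\bigr).
\]
Both terms on the right increase with $M$, so we may put $M=r^{\kappa_d-1}$. The second then dominates, since $(j-2)(\kappa_d-1)\geq1$. Finally,
\[
 -\tfrac32+\tfrac{10}{29}\bigl(\tfrac12-\tfrac1{20}\bigr)=-\tfrac{39}{29},\qquad
 -2+\tfrac{12}{23}\bigl(1-\tfrac1{12}\bigr)=-\tfrac{35}{23}.
\]
This proves \eqref{eq:J} for $d=2$ and $d=3$, respectively.
\end{proof}

\section{The range of validity of the three-term law}\label{sec:window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
For a fixed cuboid and large $\lambda$ we have $r\beta_*^3\asymp\lambda^{1/2-3|\tau-1/2|}$. Hence Theorem~\ref{thm:three} gives \eqref{eq:law} when $1/3<\tau<2/3$.

Now let $\tau\notin(1/3,2/3)$, $R=(0,\pi)^d$ and $\alpha=\alpha_0\lambda^\tau$. Write $N(\lambda)=N(-\Delta_R^\alpha,\lambda)$, and suppose that \eqref{eq:law} holds. Constants may now depend on $\alpha_0$ and $\tau$. The total variation of $\beta\partial_\beta\nu_\beta$ does not depend on $\beta$, so $\beta c_{d,j}'(\beta)$ is bounded. The three-term expression therefore has $\lambda$-derivative $(c+o(1))\lambda^{d/2-1}$ for some $c>0$. By \eqref{eq:law},
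\begin{equation}\label{eq:local}
 N(\lambda+y)-N(\lambda)=(cy+o(1))\lambda^{d/2-1},\qquad\text{uniformly for bounded }y.
\end{equation}
We show that this is impossible.

\emph{Step 1: the jumps of $N$.} The eigenvalues are $E_k(\lambda)=\sum_i\xi_{k_i}^2$, $k\in\N^d$, where $\xi_m\in(m-1,m)$ solves
\begin{equation}\label{eq:xi}
 m=\xi_m+\frac2\pi\arctan\frac{\xi_m}\alpha,\qquad\text{equivalently}\qquad m-1=\xi_m-\frac2\pi\arctan\frac\alpha{\xi_m}.
\end{equation}
Implicit differentiation gives $0\leq\alpha\partial_\alpha\xi_m\leq1/\pi$, so $|E_k'(\lambda)|\lesssim E_k(\lambda)^{1/2}/\lambda$. Thus there is a $\lambda_0$, independent of $k$, such that $\lambda-E_k(\lambda)$ has positive derivative at each of its zeros in $[\lambda_0,\infty)$. For all but finitely many $k$ there is exactly one such zero $\lambda_k^*$. It satisfies $\lambda_k^*=|k|^2+O(|k|)$, and
\[
 N(\lambda)=\#\{k:\lambda_k^*\leq\lambda\}+O(1).
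\]

\emph{Step 2: their location.} We expand \eqref{eq:xi} at $\lambda=\lambda_k^*$, writing $\xi=\xi_m\leq\sqrt\lambda$. If $\tau\geq2/3$, the first equation gives
\[
 m^2=\xi^2\Bigl(1+\frac2{\pi\alpha}\Bigr)^2-\frac{4\xi^4}{3\pi\alpha^3}+O\Bigl(\frac{\xi^4}{\alpha^4}+\frac{\xi^6}{\alpha^5}\Bigr),
\]
and the error is $o(1)$. In this case put
\[
 n=k,\qquad U(\lambda)=\lambda\Bigl(1+\frac2{\pi\alpha}\Bigr)^2,\qquad g(\omega)=\frac4{3\pi}\Bigl(\lim_{\lambda\to\infty}\frac{\lambda^2}{\alpha^3}\Bigr)\sum_i\omega_i^4.
\]
If $\tau\leq1/3$, the second equation gives
\[
 (m-1)^2=\xi^2-\frac{4\alpha}\pi+\frac{4\alpha^3}{3\pi\xi^2}+O\Bigl(\frac{\alpha^2}{\xi^2}+\frac{\alpha^5}{\xi^4}\Bigr),
\]
and the error is $o(1)$ as long as $\xi\gtrsim\sqrt\lambda$. In this case put
\[
 n=k-(1,\dots,1),\qquad U(\lambda)=\lambda-\frac{4d\alpha}\pi,\qquad g(\omega)=-\frac4{3\pi}\Bigl(\lim_{\lambda\to\infty}\frac{\alpha^3}\lambda\Bigr)\sum_i\omega_i^{-2}.
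\]
In both cases $U'(\lambda)\to1$, and $g$ is continuous on $\Omega=\{\omega\in\mathbb S^{d-1}:\omega_i>0\text{ for all }i\}$. Summing over the coordinates, we obtain
\begin{equation}\label{eq:cluster}
 U(\lambda_k^*)=|n|^2+g(n/|n|)+o(1)\qquad\text{as }|n|\to\infty,
\end{equation}
uniformly for $n/|n|$ in compact subsets of $\Omega$.

\emph{Step 3: a Gauss sum.} Fix an odd $q\in\N$. By \eqref{eq:local} and $U'\to1$, the numbers $U(\lambda_k^*)$, arranged by size, are uniformly distributed modulo $q$. Since $\lambda_k^*=|n|^2+O(|n|)$, the average of $e(U(\lambda_k^*)/q)$ over $|n|\leq P$ tends to zero as $P\to\infty$.

We compute the same limit from \eqref{eq:cluster}. Directions near $\partial\Omega$ account for an arbitrarily small proportion of the vectors $n$. Splitting the others into residue classes modulo $q$ and passing to Riemann sums, we find that the limit equals
\[
 \Bigl(\frac1q\sum_{a=1}^qe(a^2/q)\Bigr)^d\,\frac1{\Haus^{d-1}(\Omega)}\int_\Omega e(g(\omega)/q)\,d\Haus^{d-1}(\omega).
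\]
The first factor has modulus $q^{-d/2}$. The average over $\Omega$ tends to $1$ as $q\to\infty$, by dominated convergence. The limit is therefore non-zero for large odd $q$, which is a contradiction.
\end{proof}

\end{document}
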